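# Score matching equals maximum likelihood in Jordan models: a proof without estimating equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forbes and Lauritzen proved that the score matching and maximum likelihood estimators coincide in a Gaussian linear concentration model whose linear space is a Jordan algebra. We give a short proof that uses no result beyond the spectral theorem and the inequality $\log\mu\le\mu-1$. Both losses depend on the sample covariance $W$ only through $\operatorname{tr}(KW)$ and $\operatorname{tr}(K^2W)$, so both are unchanged when $W$ is projected onto the algebra. The proof covers every sample, including those for which the estimators do not exist. We also prove a converse: in every other linear concentration model, the estimators agree only for a null set of $W$.

## 1. The theorem

Let $\mathcal S^p$ be the space of real symmetric $p\times p$ matrices, with inner product $\operatorname{tr}(AB)$ and Jordan product $A\circ B=(AB+BA)/2$. For any real matrix $X$, write $\|X\|^2=\operatorname{tr}(X^\top X)$.

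Let $L\subseteq\mathcal S^p$ be a linear subspace, $\Pi$ the orthogonal projection onto $L$, and $\Theta$ the set of positive definite matrices in $L$. The *linear concentration model* of $L$ consists of the normal distributions $\mathcal N(0,K^{-1})$ with $K\in\Theta$. We call $L$ a *Jordan algebra* if it is closed under $\circ$.

Given observations $x^1,\dots,x^n\in\mathbb R^p$, put $W=n^{-1}\sum_i x^i(x^i)^\top$. The density $g$ of $\mathcal N(0,K^{-1})$ satisfies
$$
-2\log g(x)=x^\top Kx-\log\det K+\text{const},
$$
$$
\|\nabla\log g(x)\|^2+2\Delta\log g(x)=x^\top K^2x-2\operatorname{tr}K .
$$
Averaging over the sample and dropping the constant gives two losses:
$$
N(K)=\operatorname{tr}(KW)-\log\det K,\qquad
J(K)=\operatorname{tr}(K^2W)-2\operatorname{tr}K .
$$
By definition, the *maximum likelihood estimator* (MLE) minimizes $N$ on $\Theta$, and the *score matching estimator* (SME) of Hyvärinen [5] minimizes $J$. The SME can be taken over $\Theta$ or over all of $L$, and we cover both conventions.

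**Theorem 1** (Forbes and Lauritzen [3, Theorem 1], with existence made explicit). *Let $L$ be a Jordan algebra containing the identity $I$. Let $W$ be positive semidefinite, and put $S=\Pi W$.*

*(a) If $S$ is invertible, then $S^{-1}$ lies in $\Theta$ and is the unique minimizer both of $N$ on $\Theta$ and of $J$ on $L$. Thus the MLE and the SME both equal $(\Pi W)^{-1}$.*

*(b) If $S$ is singular, then $N$ and $J$ are both unbounded below on $\Theta$. Thus neither estimator exists.*

There is no restriction on the sample size or on the rank of $W$. The condition $I\in L$ is a standing assumption in [3].

## 2. Previous work and what is new

Hyvärinen [5] observed that the two estimators agree in the unrestricted Gaussian model. Jordan algebras entered the theory of covariance models through Seely's quadratic subspaces [7]. Szatrowski [8] characterized the linear covariance models with an explicit MLE. Jensen [4] identified the models that are linear in both the covariance and its inverse with Jordan algebras. Fuglede and Jensen [2] gave an elementary proof that Jordan algebras are characterized by positivity of the projection $\Pi$.

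Theorem 1 is due to Forbes and Lauritzen [3], and theirs is the simplest earlier proof I know. They derive the two estimating equations and prove the lemma $\Pi(A\circ B)=A\circ\Pi B$ for $A\in L$. They then solve the equations using this lemma and the closure of $\Theta$ under inversion.

Two later works are related. Zwiernik [9] treats both losses as matrix Bregman divergences and studies Bregman estimators on Jordan algebras. Nagai and Yano [6] characterize asymptotic efficiency of score matching in regular models through Wasserstein score functions.

The contributions of this note are:

1. **A simpler proof of Theorem 1** (Section 3). It projects $W$ inside the losses, which reduces both problems to the unrestricted case at once. The estimating equations, the projection lemma and the theory of exponential families are no longer needed.
2. **A converse** (Section 5), which I have not seen stated before.

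The individual ingredients are classical. Taking spectral projections inside a quadratic subspace is a standard device (see [7]). Positivity of $\Pi$ is the easy direction of [2]. The eigenvalue argument for $N$ is a textbook derivation of the unrestricted MLE (see [1]). Each is proved below where it is used.

## 3. Proof of Theorem 1

For $K\in L$, both $K$ and $K^2$ lie in $L$, and $W-S$ is orthogonal to $L$. Hence
$$
N(K)=\operatorname{tr}(KS)-\log\det K,\qquad
J(K)=\operatorname{tr}(K^2S)-2\operatorname{tr}K. \tag{1}
$$

Since $S^{k+1}=S\circ S^k$, every polynomial in $S$ lies in $L$. By interpolation on the eigenvalues, these polynomials include $S^{-1}$, if it exists, and the orthogonal projection $P$ onto any eigenspace of $S$. The corresponding eigenvalue $s$ is nonnegative, because
$$
s\operatorname{tr}P=\operatorname{tr}(PS)=\operatorname{tr}(PW)=\operatorname{tr}(PWP)\ge0. \tag{2}
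$$

**(a)** If $S$ is invertible, it is therefore positive definite, and $S^{-1}\in\Theta$. By (1),
$$
J(K)=\|KS^{1/2}-S^{-1/2}\|^2-\operatorname{tr}S^{-1},\qquad
N(K)=\sum_{i=1}^p(\mu_i-\log\mu_i)+\log\det S,
$$
where, for $K\in\Theta$, the $\mu_i>0$ are the eigenvalues of $S^{1/2}KS^{1/2}$. The function $\mu-\log\mu$ has its unique minimum at $\mu=1$. So each loss is minimized exactly at $K=S^{-1}$.

**(b)** If $S$ is singular, let $P$ be the projection onto its kernel, of rank $r\ge1$. For $t\ge0$, the matrix $K=I+tP$ lies in $\Theta$ and satisfies $KS=S$. By (1),
$$
N(K)=\operatorname{tr}S-r\log(1+t),\qquad J(K)=\operatorname{tr}S-2p-2rt .
$$
Both tend to $-\infty$ as $t\to\infty$. $\qquad\blacksquare$

## 4. Comparison with the original proof

**The statement has full strength.** Forbes and Lauritzen say that the SME exists when the equation $\Pi(K\circ W)=I$ has a unique solution in $L$, positive definite or not. For $K,A\in L$,
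$$
J(K+A)-J(K)=2\operatorname{tr}\bigl(A\,(\Pi(K\circ W)-I)\bigr)+\operatorname{tr}(AWA).
$$
The first term is linear in $A$, and the second is quadratic and nonnegative. So the solutions of their equation are exactly the minimizers of $J$ on $L$. By Theorem 1, the equation has the unique solution $S^{-1}$ in case (a) and no solution in case (b).

The assumption $I\in L$ loses nothing. If a Jordan algebra contains a positive definite matrix $A$, then it contains $I=q(A)$, where $q$ is a polynomial equal to $0$ at $0$ and to $1$ at each eigenvalue of $A$.

**What has been removed.** The table compares the argument in the arXiv version of [3] with Section 3.

| Task | Proof in [3] | Proof here |
|---|---|---|
| Pass from $W$ to $S$ | Derive the score matching equation, then prove and apply $\Pi(A\circ B)=A\circ\Pi B$ | $K,K^2\in L$ |
| Find the MLE | Likelihood equation of a full exponential family | $\mu-\log\mu\ge1$ |
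| Find the SME | Solve the Lyapunov equation $K\circ S=I$ | Complete a square |
| Inverses lie in $L$ | Quoted, with reference to [4] | $S^{-1}$ is a polynomial in $S$ |
| $S$ is positive semidefinite | Left implicit | Line (2) |
| $S$ is singular | Left implicit | The ray $I+tP$ |

The printed proof in [3] is brief partly because of what it quotes or leaves implicit. Its last step, from $K\circ S=I$ to $K=S^{-1}$, does not follow from invertibility of $S$ alone:
$$
\begin{pmatrix}1&t\\ t&-1\end{pmatrix}\circ\begin{pmatrix}1&0\\0&-1\end{pmatrix}=I
\qquad\text{for every }t .
$$
The step is correct in context, but it needs both the positivity of $S$ and a uniqueness argument for the Lyapunov equation. Positivity is also needed to know that $S^{-1}$ is an admissible MLE. Section 3 proves positivity in one line, and uniqueness can be read off from the formulas for $J$ and $N$.

**Why the estimators agree.** In case (a), equation (1) says that neither loss can distinguish the sample from the distribution $\mathcal N(0,S)$, which belongs to the model.

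The same reasoning applies to any strictly proper scoring rule on the model of the form $x^\top Q(K)x+c(K)$ with $Q(K)\in L$. Its sample average is $\operatorname{tr}(Q(K)S)+c(K)$, which is also its expectation under $\mathcal N(0,S)$. By the definition of strict propriety, its unique minimizer on $\Theta$ is again $S^{-1}$.

## 5. A converse

The proof rests on the fact that $K^2\in L$ whenever $K\in L$. This condition is also necessary.

**Theorem 2.** *Let $L\subseteq\mathcal S^p$ be a subspace with $\Theta\ne\emptyset$ that is not a Jordan algebra. Then the positive semidefinite matrices $W$ for which $N$ and $J$ have a common minimizer on $\Theta$ form a Lebesgue null set in $\mathcal S^p$. In particular, for $n\ge p$ independent observations from a nondegenerate centred normal distribution, the SME equals the MLE with probability zero.*

*Proof.* Suppose $K$ minimizes both losses on $\Theta$, which is an open cone in $L$. Put $R=W-K^{-1}$. The derivative of $N$ at $K$ in a direction $A\in L$ is $\operatorname{tr}(AR)$, so $R\in L^\perp$. Also
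$$
0=\frac{d}{dt}J(tK)\Big|_{t=1}=2\operatorname{tr}(K^2W)-2\operatorname{tr}K=2\operatorname{tr}(K^2R).
$$
Thus $W$ lies in the image of
$$
Z=\{(K,R)\in\Theta\times L^\perp:\operatorname{tr}(K^2R)=0\}
$$
under the smooth map $(K,R)\mapsto K^{-1}+R$.

Since $2A\circ B=(A+B)^2-A^2-B^2$ and $L$ is not a Jordan algebra, some element of $L$ has its square outside $L$. So the polynomial $\operatorname{tr}(K^2R)$ is not identically zero on $L\times L^\perp$, and $Z$ is a null set. The spaces $L\times L^\perp$ and $\mathcal S^p$ have the same dimension, so the smooth image of $Z$ is null as well.

Finally, for $n\ge p$ the Wishart matrix $W$ has a density on $\mathcal S^p$. $\qquad\blacksquare$

For $n\ge p$ we therefore have a dichotomy. The two estimators agree with probability one if $L$ is a Jordan algebra, and with probability zero otherwise.
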